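\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Poisson actions that cannot be quantized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We show that Poisson actions cannot always be quantized. For every
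complex semisimple Lie bialgebra we construct a Poisson action that is
not the classical limit of any action of its Etingof--Kazhdan
quantization on any star product, even in the formal neighborhood of a
point. It follows that quasi-Poisson manifolds need not be quantizable
either.
\end{abstract}

\maketitle

\section*{Introduction}

Every Poisson manifold has a star product, by
Kontsevich~\cite{kontsevich}, and every Lie bialgebra has a quantized
enveloping algebra, by Etingof and Kazhdan~\cite{ek}. When a Lie
bialgebra acts on a Poisson manifold, one would like to quantize the
two together, so that the star product becomes a module algebra over
the quantum group. This is the \textbf{quantization problem for
Poisson actions}.

Two versions of the problem have been studied separately. For the zero
cobracket it asks whether an action of a Lie algebra by Poisson vector
fields lifts to an action by derivations of a star product. A single
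vector field always lifts~\cite{kontsevich}, and so does an action
that preserves a torsion-free connection~\cite{dolgushev}.
Sharygin~\cite{sharygin} posed the general question and described a
sequence of obstructions. Related obstructions for commuting
Hamiltonians are due to Garay and van Straten~\cite{gvs}. For a
quasitriangular Lie bialgebra, a twist turns the problem into that of
quantizing the quasi-Poisson manifolds of Alekseev,
Kosmann-Schwarzbach and Meinrenken~\cite{aksm}. Such quantizations were
defined by Enriquez and Etingof~\cite{ee}, and have been constructed
for important families of examples~\cite{ee,ls}.

Negative results are known for neighboring questions. The
infinite-dimensional Lie algebra of all polynomial Hamiltonians cannot
be quantized, by Groenewold's argument~\cite{groenewold}. A star
product invariant under the \emph{undeformed} action of a Lie algebra
need not exist~\cite{acmp}. There are singular Poisson algebras, and
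modules supported at a point, that have no
quantization~\cite{mathieu,willwacher}. None of these results decides
the local problem for a finite-dimensional Lie bialgebra on a smooth
manifold, where both the product and the action may be deformed freely.

We answer this problem in the negative. Our main statement
(Theorem~\ref{thm.main}) gives, for each complex simple Lie algebra, a
symplectic vector space with two actions. The first is generated by
polynomial Hamiltonians and does not lift to any star product. The
second is a Poisson action of the standard Lie bialgebra and does not
lift to an action of the Drinfeld--Jimbo algebra. The counterexamples
exist already for $\mathfrak{sl}_2$, and the obstruction is found in
the formal neighborhood of one point.

The obstruction itself is Groenewold's anomaly for cubic polynomials.
Our task is to make it appear inside a finite-dimensional Lie algebra,
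and to prevent first-order quantum corrections from cancelling it.

Section~\ref{sec.def} contains the definitions.

Section~\ref{sec.background} collects the known facts that we use.

Section~\ref{sec.main} states the theorem and constructs the actions.

Section~\ref{sec.analysis} analyzes the quantum corrections and proves
the theorem.

Section~\ref{sec.appl} extends the result to all non-solvable Lie
algebras, to all semisimple Lie bialgebras and to quasi-Poisson
manifolds.

\subsection*{Terminology and notation}
The ground field is $\CC$, and Lie algebras that act are
finite-dimensional. An \emph{action} always means a Lie algebra action
by vector fields. For a vector space $M$ we write $\OO(M)$ for the
algebra of formal power series at its origin and $\fm$ for the maximal
ideal. A \emph{momentum map} $\mu\colon M\to\fg^*$ is a Poisson map.
Its components satisfy $\{\mu_x,\mu_y\}=\mu_{[x,y]}$, and $x\in\fg$
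acts by $\{\mu_x,\cdot\}$.

\section{Poisson actions and their quantizations}\label{sec.def}

Let $(\fg,\delta)$ be a Lie bialgebra. An action of $\fg$ on a Poisson
manifold is a \emph{Poisson action} if
\[
 x\{a,b\}-\{xa,b\}-\{a,xb\}=\sum (x'a)(x''b),
 \qquad \delta(x)=\sum x'\otimes x'',
\]
for all $x\in\fg$ and all functions $a,b$. A \emph{star product} is an
associative unital deformation of the product of functions, given by
bidifferential operators, with $a*b-b*a=\hbar\{a,b\}+O(\hbar^2)$.

\begin{de}\label{def.quant}
Let $\mathcal H$ be a quantized enveloping algebra with classical
limit $(\fg,\delta)$. An \emph{$\mathcal H$-quantization} of a Poisson
action consists of a star product and a $\CC[[\hbar]]$-linear action
of $\mathcal H$ by formal series of differential operators. The action
must reduce modulo $\hbar$ to the given one, and must satisfy
\[
 X(a*b)=\sum (X_{(1)}a)*(X_{(2)}b),\qquad X\in\mathcal H .
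\]
\end{de}

A quantization induces one on the formal neighborhood of every point.
For $\delta=0$ and $\mathcal H=U(\fg)[[\hbar]]$, it is just a lift of
the action to derivations of a star product. No quantum momentum map
is required.

Now let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be simple. Choose root vectors
$E_\beta,F_\beta$ for the positive roots $\beta$, with
$\beta([E_\beta,F_\beta])=2$. Fix a nonzero invariant scalar product,
and let $H_\beta\in\fh$ be dual to $\beta$. The Drinfeld--Jimbo algebra
$U_\hbar(\fg)$ quantizes the \emph{standard} Lie bialgebra structure.
We fix one simple root $\alpha$. The only formulas in $U_\hbar(\fg)$
that we need are
\begin{equation}\label{eq.dj}
\begin{gathered}
 [H,H']=0,\qquad [H,E_\alpha]=\alpha(H)E_\alpha\qquad(H,H'\in\fh),\\
 \Delta H=H\otimes1+1\otimes H,\qquad
 \Delta E_\alpha=E_\alpha\otimes1+e^{\hbar H_\alpha}\otimes E_\alpha .
\end{gathered}
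\end{equation}

\section{Star products and momentum maps: some background}
\label{sec.background}

\subsection{The Moyal product}
Let $M$ be a symplectic vector space with Poisson tensor $P$. Put
\[
 P^k(a,b)=P^{i_1j_1}\cdots P^{i_kj_k}\,
 (\p_{i_1}\cdots\p_{i_k}a)(\p_{j_1}\cdots\p_{j_k}b).
\]
The Moyal product on $\OO(M)[[\hbar]]$ is
$a*b=\sum_k(\hbar/2)^kP^k(a,b)/k!$, so that
\begin{equation}\label{eq.moyal}
 \hbar^{-1}[a,b]_*=\{a,b\}+\frac{\hbar^2}{24}P^3(a,b)+O(\hbar^4).
\end{equation}
It is homogeneous if linear functions have degree $1$ and $\hbar$ has
degree $2$. Hence every $*$-power series in an element without
constant term converges.

We use two standard consequences of the Poincar\'e lemma; see, for
example,~\cite{gr}. First, every star product on $\OO(M)$ is
isomorphic to the Moyal product by a map that is the identity modulo
$\hbar$. Second, every $\CC[[\hbar]]$-linear derivation of the Moyal
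product has the form $\hbar^{-1}\ad_*a$, where $a$ is unique up to an
element of the center $\CC[[\hbar]]$.

\subsection{Symplectic induction}
Let $\fb=\fh\oplus\fn_+$ and let $N_-$ be the unipotent group with Lie
algebra $\fn_-$. Suppose that $M'$ is symplectic, with a momentum map
$\mu'\colon M'\to\fb^*$. Symplectic induction~\cite{kks}, restricted to
the big cell of the flag manifold, gives a momentum map
$T^*N_-\times M'\to\fg^*$. In the left trivialization
$T^*N_-=N_-\times\fn_-^*$ it is
\begin{equation}\label{eq.ind}
 \mu_x(n,p,m)=\bigl\la p,(\Ad_n^{-1}x)_{\fn_-}\bigr\ra
 +\bigl\la\mu'(m),(\Ad_n^{-1}x)_{\fb}\bigr\ra .
\end{equation}
Write $n=\exp(\sum q_\beta F_\beta)$. For $x\in\fh$ the first term
in~\eqref{eq.ind} generates the action by conjugation. It is a
quadratic form in the $q_\beta$ and their conjugate momenta, and these
coordinates are eigenvectors of its Hamiltonian vector field, with
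eigenvalues $\beta(x)$ and $-\beta(x)$ respectively.

\subsection{From Hamiltonian actions to Poisson actions}

\begin{prop}\label{prop.lu}
There is a holomorphic function $\Psi$ on $\fg^*$ such that
\begin{equation}\label{eq.psi}
 \{H,\Psi\}=\alpha(H)\Psi\quad(H\in\fh),\qquad d\Psi(0)\neq0,
\end{equation}
with the following property. Every complex symplectic manifold with a
momentum map $\mu$ to $\fg^*$ carries a Poisson action of the standard
Lie bialgebra in which $H\in\fh$ acts by $\{\mu_H,\cdot\}$ and
$E_\alpha$ acts by $\exp(\mu_{H_\alpha})\{\Psi\circ\mu,\cdot\}$.
\end{prop}

\begin{proof}
Let $G^*$ be the simply connected dual Poisson Lie group. Let
$\theta_x$, for $x\in\fg$, be the invariant $1$-forms on $G^*$ that
generate the dressing action. Their Koszul brackets are
$[\theta_x,\theta_y]=\theta_{[x,y]}$. By Lu's theory of momentum
maps~\cite{lu}, their pullbacks along any Poisson map to $G^*$
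generate a Poisson action.

The Maurer--Cartan equations give $d\theta_H=0$ and
$d\theta_{E_\alpha}=\theta_{H_\alpha}\wedge\theta_{E_\alpha}$. Thus
\[
 \theta_H=d\eta_H,\qquad \theta_{E_\alpha}=\exp(\eta_{H_\alpha})\,dX,
\]
for functions $\eta_H,X$ vanishing at the identity, with $dX(1)\ne0$.
The Poisson tensor also vanishes at the identity. The Koszul brackets
therefore give $\{\eta_H,\eta_{H'}\}=0$ and
$\{\eta_H,X\}=\alpha(H)X$.

Boalch~\cite{boalch} constructed a holomorphic Poisson map
$\nu\colon\fg^*\to G^*$ that sends $0$ to $1$, is locally invertible
at $0$, and has the linear projection as its Cartan component. In our
normalization the last property reads $\nu^*\eta_H=H$. (Other
normalizations differ by a homothety of $\fg^*$ and possibly the
Chevalley involution.) Take $\Psi=\nu^*X$ and apply Lu's construction
to $\nu\circ\mu$.
\end{proof}

\section{Main statement}\label{sec.main}

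\begin{thm}\label{thm.main}
For every complex simple Lie algebra $\fg$ there is a
finite-dimensional symplectic vector space $M$ with a polynomial
momentum map $\mu\colon M\to\fg^*$ such that the following hold on the
formal neighborhood of the origin.
\begin{enumerate}
\item[(a)] The Hamiltonian action of $\fg$ has no
$U(\fg)[[\hbar]]$-quantization.
\item[(b)] The Poisson action of the standard Lie bialgebra given by
Proposition~\ref{prop.lu} has no $U_\hbar(\fg)$-quantization.
\end{enumerate}
\end{thm}

In the rest of this section we construct $M$ and $\mu$.

\subsection{Cubic forms}
Let $V=\CC^6$, with Darboux coordinates $x_i,y_i$ and
$\{x_i,y_j\}=\delta_{ij}$. Let $S_k$ be the space of homogeneous
polynomials of degree $k$ on $V$. Consider Groenewold's tensor
\[
 T=x_1^3\otimes y_1^3-3\,x_1^2y_1\otimes x_1y_1^2\ \in\ S_3\otimes S_3 .
\]
The two pairs of monomials have Poisson brackets $9x_1^2y_1^2$ and
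$3x_1^2y_1^2$, while $P^3$ takes the values $36$ and $-12$ on them.
Hence
\begin{equation}\label{eq.T}
 P^1(T)=0,\qquad P^3(T)=72 .
\end{equation}

Let $B=S_1\oplus S_3$, with points $b=(\ell,c)$ and linear coordinates
$b_i$. Define
\[
 \varphi\colon B\to S_4,\qquad \varphi(\ell,c)=\{\ell^3,c\}.
\]
Polynomials on $B$ are bigraded by their degrees in $\ell$ and in $c$,
and $\varphi$ has bidegree $(3,1)$. Every polynomial of that bidegree
equals $\Lambda(\ell^3\otimes c)$ for a unique linear form $\Lambda$
on $S_3\otimes S_3$. We call $\Lambda(T)$ its \emph{value on $T$}.

The polynomial maps $A\colon B\to S_4^*$ with $\la A,\varphi\ra=0$
form a finitely generated $\CC[B]$-module. Fix generators
$A_1,\dots,A_m$ of this module of syzygies.

\subsection{Two commuting Hamiltonians}
Put
\[
 Y_0=V\times T^*B\times T^*(S_4^{\oplus5}).
\]
Denote the momenta on $T^*B$ by $\bar b_i$. Denote the positions and
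momenta on the last factor by $v_k\in S_4$ and $u_k\in S_4^*$, for
$1\le k\le5$, with the sign convention $\{u,v\}=1$. Evaluating the
polynomials $\ell,c,v_k$ at the point of $V$, we regard them as
functions on $Y_0$.

Let $D=\{\ell^3,\cdot\}_V=3\ell^2\{\ell,\cdot\}_V$, where the bracket
is taken in the variables of $V$ only. Then $Dc=\varphi$ and
$D^5S_4=0$. Set
\begin{align*}
 f_0&=\ell^3+\la u_1,\varphi(b)\ra+\sum_{k=1}^4\la u_{k+1},v_k\ra,\\
 g_0&=c+\sum_{k=1}^5(-1)^kD^{k-1}v_k .
\end{align*}
Neither function involves $\bar b$. With the notation $v_0=\varphi$,
we get a telescoping sum:
\[
 \{f_0,g_0\}=Dc+\sum_{k=1}^5(-1)^k\bigl(D^kv_k+D^{k-1}v_{k-1}\bigr)
 =-D^5v_5=0 .
\]

We now make two finite lists of functions on $Y_0$.
\begin{itemize}
\item The list $(L_i)$ consists of $0$ and the coordinates of $b$.
\item The list $(K_j)$ consists of $0$, the coordinates of $b$, the
coordinates of $u_5$, and $\la A_1(b),v_1\ra,\dots,\la A_m(b),v_1\ra$.
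\end{itemize}
All these functions vanish at the origin, and
\[
 \{L_i,g_0\}=\{L_i,K_j\}=\{f_0,K_j\}=0 .
\]
The last equality holds because $f_0$ does not involve $\bar b$ or
$v_5$, and $\{f_0,\la A,v_1\ra\}=\la A,\varphi\ra$.

Let $Y$ be the product of $Y_0$ with one symplectic plane $(z_i,w_i)$
for each $L_i$ and one plane $(z'_j,w'_j)$ for each $K_j$. We call the
new coordinates \emph{auxiliary}. The polynomials
\begin{equation}\label{eq.fg}
 f=f_0+\sum_i(\sqrt2+L_i)\,z_iw_i,\qquad
 g=g_0+\sum_j(1+K_j)\,z'_jw'_j
\end{equation}
satisfy $\{f,g\}=0$.

\subsection{The momentum map}
Let $M'=Y\times\CC^2$, where the plane has coordinates $s,t$ with
$\{s,t\}=1$. Then $\{f+st,tg\}=tg$. Since $\alpha$ is simple, the
formulas
\[
 \mu'_H=\alpha(H)(f+st),\qquad \mu'_{E_\alpha}=tg,\qquad
 \mu'_{E_\beta}=0\quad(\beta\ne\alpha)
\]
define a momentum map $M'\to\fb^*$. We take
\[
 M=T^*N_-\times M'=W\times Y,\qquad W=T^*N_-\times\CC^2,
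\]
with $\mu$ given by~\eqref{eq.ind}. The coordinates $q_\beta$, their
conjugate momenta and $s,t$ make $W$ a symplectic vector space. Each
$\mu_x$ is a polynomial in $f$, $g$ and these coordinates.

\begin{ex}
For $\fg=\mathfrak{sl}_2$ with its usual basis $E,H,F$, and
$\{q,p\}=1$, we obtain
\[
 \mu_F=p,\qquad \mu_H=2(f+st-qp),\qquad \mu_E=tg+2q(f+st)-q^2p .
\]
\end{ex}

\section{Analysis of the quantum corrections}\label{sec.analysis}

\subsection{A functional that detects the anomaly}
Let $J\subset\OO(Y)$ be the ideal generated by the components of
$\varphi$ and by all coordinates other than the $b_i$. By inspection,
$f_0,g_0,f,g$ and all their first derivatives belong to $J$. In
particular,
\begin{equation}\label{eq.J}
 \{f,\OO(Y)\}\subset J,\qquad \{g,\OO(Y)\}\subset J .
\end{equation}

Define $\tau\colon\OO(Y)\to\CC$ as follows. Set all coordinates other
than the $b_i$ equal to zero, take the component of bidegree $(3,1)$,
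and take its value on $T$.

\begin{lem}\label{lem.tau}
We have $\tau(J)=0$ and $\tau(P^3(f,g))=72$.
\end{lem}

\begin{proof}
For an element of $J$, the component in question is a linear
combination of the components of $\varphi$. Its value on $T$ is zero
by~\eqref{eq.T}.

Neither $f$ nor $g$ involves $\bar b$, and no auxiliary plane occurs
in both. So only derivatives along $V$, $u$ and $v$ contribute to
$P^3(f,g)$. The only nonzero third derivatives of $f$ in these
variables are those of $\ell^3$. Hence
$P^3(f,g)\equiv P^3(\ell^3,c)$ modulo $J$, and~\eqref{eq.T} applies
again.
\end{proof}

\subsection{A lemma on cubic forms}

\begin{lem}\label{lem.cubic}
Let $\lambda,\rho\colon S_3\to S_1$ be linear maps such that
\[
 \{a,\rho(c)\}+\{\lambda(a),c\}=0\quad\text{whenever }\{a,c\}=0 .
\]
Then $\lambda=0$.
\end{lem}

\begin{proof}
Take the commuting cubics
\[
 a=x_1x_3y_3,\qquad c=x_1^3+x_2^3+y_2^3+x_2x_3y_3 .
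\]
The bracket $\{a,\rho(c)\}$ lies in the span of $x_3y_3$, $x_1x_3$ and
$x_1y_3$. Modulo this span, the derivatives of $c$ with respect to
$x_1,x_2,y_2,x_3,y_3$ are linearly independent. Therefore
$\lambda(x_1x_3y_3)\in\CC x_1$.

This holds in every Darboux basis. So
$\lambda(\ell_1\ell_2\ell_3)\in\CC\ell_1$ whenever the linear forms
$\ell_2,\ell_3$ commute with $\ell_1\ne0$ and $\{\ell_2,\ell_3\}\ne0$.
By continuity the last condition can be dropped. For linearly
independent commuting $\ell_1,\ell_2$ it follows that
\[
 \lambda(\ell_1\ell_2^2)\in\CC\ell_1\cap\CC\ell_2=0 .
\]
Letting $\ell_2$ tend to $\ell_1$ gives $\lambda(\ell_1^3)=0$, and
cubes span $S_3$.
\end{proof}

\subsection{First-order corrections}
The bracket of two first-order corrections enters the quantum
relations at the same order as the anomaly. The next proposition
shows that $\tau$ vanishes on this bracket.

\begin{prop}\label{prop.first}
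Suppose that $f_1,g_1,\gamma,\gamma'\in\OO(Y)$ satisfy
\begin{equation}\label{eq.cocycle}
 \{f,g_1\}+\{f_1,g\}+\gamma g+\gamma'f=0 .
\end{equation}
Then $\gamma,\gamma'\in J$ and $\tau(\{f_1,g_1\})=0$.
\end{prop}

\begin{proof}
The bracket $\{f_1,g_1\}$ is a sum of three contributions: from the
auxiliary planes, from $T^*B\times T^*(S_4^{\oplus5})$, and from $V$.
We treat them in turn.

\smallskip
\emph{Step 1: the auxiliary planes.}
Expand~\eqref{eq.cocycle} in the auxiliary variables, with
coefficients in $\OO(Y_0)$. In every term that contains $f_0$ or
$g_0$, all coefficients lie in $J$. The operator $\{z_iw_i,\cdot\}$
multiplies a monomial by the difference of its degrees in $z_i$ and
$w_i$, up to sign, and likewise for the primed variables.

The coefficients of $z_i$ and $w_i$ now show that
$(\sqrt2+L_i)\p_{z_i}g_1$ and $(\sqrt2+L_i)\p_{w_i}g_1$ lie in $J$.
The coefficients of $z'_j$ and $w'_j$ show the same for
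$(1+K_j)\p_{z'_j}f_1$ and $(1+K_j)\p_{w'_j}f_1$. The factors in
parentheses are units. Hence each auxiliary plane contributes an
element of $J$ to $\{f_1,g_1\}$.

The coefficients of $z_iw_i$ and $z'_jw'_j$ give
\[
 \{L_i,g_1\}+(\sqrt2+L_i)\gamma'\in J,\qquad
 \{f_1,K_j\}+(1+K_j)\gamma\in J .
\]
Both lists contain the zero function, so $\gamma,\gamma'\in J$. The
other members of the lists then give
\begin{equation}\label{eq.rigid}
 \p_{\bar b_i}g_1\in J,\qquad \{f_1,K_j\}\in J .
\end{equation}

\smallskip
\emph{Step 2: the variables $b,\bar b,u,v$.}
Set the auxiliary variables and the coordinates of $V$ equal to zero
in~\eqref{eq.cocycle}. There $g$ and $dg$ vanish. If $G$ denotes the
restriction of $g_1$, we are left with
\begin{multline*}
 \la\p_{v_1}G,\varphi\ra
 +\sum_{k=1}^4\la\p_{v_{k+1}}G,v_k\ra
 -\sum_{k=1}^4\la u_{k+1},\p_{u_k}G\ra\\
 +\la u_1,\{\varphi,G\}\ra
 +\gamma'\Bigl(\la u_1,\varphi\ra+\sum_{k=1}^4\la u_{k+1},v_k\ra\Bigr)=0 .
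\end{multline*}
The terms linear in $v_1,\dots,v_4$ and in $u_2,\dots,u_5$ show that
\[
 \p_{v_2}g_1,\dots,\p_{v_5}g_1,\quad \p_{u_1}g_1,\dots,\p_{u_4}g_1
\]
have all their components in $J$. The term of degree zero in $(u,v)$
says that $A=\p_{v_1}G|_{u=v=0}$ satisfies $\la A,\varphi\ra=0$. Since
$\CC[[b,\bar b]]$ is flat over $\CC[B]$, the series $A$ is a
combination of $A_1,\dots,A_m$.

Together with the first part of~\eqref{eq.rigid}, this shows that the
differential of $g_1$ in the variables $b,\bar b,u,v$ is, modulo $J$,
a combination of the $db_i$, the components of $du_5$, and the forms
$\la A_r,dv_1\ra\equiv d\la A_r,v_1\ra$. It is thus congruent to
$\sum_j a_j\,dK_j$ for some $a_j\in\OO(Y)$. The contribution of these
variables to $\{f_1,g_1\}$ is then congruent to
$\sum_ja_j\{f_1,K_j\}$, which lies in $J$ by~\eqref{eq.rigid}.

\smallskip
\emph{Step 3: the variables of $V$.}
Set $\bar b,u,v$ and the auxiliary variables equal to zero. Let
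$\lambda,\rho\in\CC[[b]]\otimes S_1$ be the parts of $f_1,g_1$ that
are linear on $V$. By Steps 1 and 2,
\[
 \tau(\{f_1,g_1\})=\tau(\{\lambda,\rho\}_V).
\]
The part of~\eqref{eq.cocycle} that is quadratic on $V$ gives
\begin{equation}\label{eq.quad}
 \{\ell^3,\rho\}_V+\{\lambda,c\}_V\in(\varphi)\otimes S_2,
\end{equation}
where $(\varphi)\subset\CC[[b]]$ is the ideal generated by the
components of $\varphi$. Indeed, each of the other terms is either a
multiple of a component of $\varphi$ or has degree at least three on
$V$.

Write $\lambda_{ij},\rho_{ij}$ for the components of bidegree $(i,j)$.
For $i\le2$, the component of~\eqref{eq.quad} of bidegree $(i,j+1)$ is
the identity $\{\lambda_{ij},c\}_V=0$. A generic cubic commutes with
no nonzero linear form, so $\lambda_{ij}=0$ for $i\le2$. The component
of bidegree $(3,0)$ is $\{\ell^3,\rho_{00}\}_V=0$, so $\rho_{00}=0$.

Finally, regard $\lambda_{30}$ as a linear function of $\ell^3$, and
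$\rho_{01}$ as a linear function of $c$. The component
of~\eqref{eq.quad} of bidegree $(3,1)$ says that, for some linear map
$R\colon S_4\to S_2$,
\[
 \{a,\rho_{01}(c)\}+\{\lambda_{30}(a),c\}=R(\{a,c\}).
\]
This holds for all cubes $a=\ell^3$, hence for all $a\in S_3$. By
Lemma~\ref{lem.cubic}, $\lambda_{30}=0$. The component of
$\{\lambda,\rho\}_V$ of bidegree $(3,1)$ is therefore
\[
 \{\lambda_{30},\rho_{01}\}_V+\{\lambda_{31},\rho_{00}\}_V=0 .\qedhere
\]
\end{proof}

\subsection{The second-order obstruction}
Let $H_0\in\fh$ take the value $1$ on $\alpha$ and the value $2$ on
the other simple roots. By~\eqref{eq.ind},
\[
 h:=\mu_{H_0}=f+Q,
\]
where $Q$ is a quadratic form on $W$. By \emph{weight} we shall mean
an eigenvalue of $\{Q,\cdot\}$. Functions on $Y$ have weight zero. The
coordinates of $W$ have nonzero integer weights, and exactly two of
them, $t$ and $q:=q_\alpha$, have weight one. Since $f$ commutes with
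every $\mu_x$, the operators $\{h,\cdot\}$ and $\{Q,\cdot\}$ agree on
functions pulled back by $\mu$.

Let $\Psi$ be any formal function on $\fg^*$ that
satisfies~\eqref{eq.psi}. Then $\Psi\circ\mu$ has weight one. We claim
that
\begin{equation}\label{eq.expand}
 \Psi\circ\mu=\psi(f)\,(tg+2qf)+O(W^2)
\end{equation}
for a power series $\psi$ with $\psi(0)\neq0$. Here $O(W^2)$ denotes
terms of degree at least two on $W$.

To see this, note that $\Psi$ is the product of $E_\alpha$ with an
invertible series in the elements of $\fh$, plus monomials containing
at least two root vectors. The pullback of a root vector has nonzero
weight, so it vanishes on $\{0\}\times Y$. Moreover,
\eqref{eq.ind} gives $\mu_H=\alpha(H)f+O(W^2)$ and
$\mu_{E_\alpha}=tg+2qf+O(W^2)$. This proves~\eqref{eq.expand}.

\begin{prop}\label{prop.second}
There are no $\CC[[\hbar]]$-linear derivations $\xi,\zeta$ of the
Moyal product on $\OO(M)[[\hbar]]$ such that
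\[
 \xi\equiv\{h,\cdot\},\quad \zeta\equiv\{\Psi\circ\mu,\cdot\}
 \pmod\hbar,\qquad [\xi,\zeta]=\kappa\zeta
\]
for some $\kappa\in1+\hbar\CC[[\hbar]]$.
\end{prop}

\begin{proof}
Suppose that they exist. After dividing $\xi$ by $\kappa$, we may
assume that $\kappa=1$. Write $\xi=\hbar^{-1}\ad_*\hat h$ and
$\zeta=\hbar^{-1}\ad_*\hat e$, where $\hat h\equiv h$ and
$\hat e\equiv\Psi\circ\mu$ modulo $\hbar$. The difference
$\hbar^{-1}[\hat h,\hat e]_*-\hat e$ is central and divisible by
$\hbar$. Adding it to $\hat e$, we obtain
\begin{equation}\label{eq.rel}
 \hbar^{-1}[\hat h,\hat e]_*=\hat e .
\end{equation}
This relation is preserved when we replace $\hat e$ by
$\psi(\hat h)^{-1}*\hat e$, with the power series evaluated in the
Moyal algebra. By~\eqref{eq.expand} we may thus assume that
\[
 \hat h=h+\hbar h_1+\hbar^2h_2+\cdots,\qquad
 \hat e=e+\hbar e_1+\hbar^2e_2+\cdots,
\]
where $e=tg+2qf+O(W^2)$ has weight one.

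Next we normalize the weights of the corrections. The operator
$\{f,\cdot\}$ preserves weights and the powers of $\fm$. On
$\fm^n/\fm^{n+1}$ it acts through the quadratic part of $f$, namely
\[
 \sqrt2\sum_i z_iw_i+\sum_k\la u_{k+1},v_k\ra .
\]
The two sums commute and the second acts nilpotently, so all
eigenvalues lie in $\sqrt2\,\ZZ$. Hence $k+\{f,\cdot\}$ is invertible
for every nonzero integer $k$, and its inverse preserves the powers of
$\fm$.

We can therefore choose $a\in\OO(M)$ so that $h_1-\{h,a\}$ has weight
zero. The automorphism $\exp(\ad_*a)$ replaces $h_1$ by this function.
An automorphism $\exp(\hbar\ad_*a')$ then does the same for $h_2$. So
we may assume that $h_1$ and $h_2$ have weight zero.

By~\eqref{eq.moyal}, the terms of orders $\hbar$ and $\hbar^2$
in~\eqref{eq.rel} are
\begin{gather}
 \{h,e_1\}-e_1+\{h_1,e\}=0,\label{eq.one}\\
 \{h,e_2\}-e_2+\{h_2,e\}+\{h_1,e_1\}+\tfrac1{24}P^3(h,e)=0.
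 \label{eq.two}
\end{gather}
The operator $\{h,\cdot\}-1$ is invertible in all weights other than
one, and $\{h_1,e\}$ has weight one. So $e_1$ has weight one
by~\eqref{eq.one}. We can therefore write
\[
 h_1=f_1+O(W^2),\qquad e_1=tg_1+2qk_1+O(W^2),
\]
with $f_1,g_1,k_1\in\OO(Y)$.

Let $[\,\cdot\,]_t\in\OO(Y)$ denote the coefficient of the monomial
$t$ in the expansion along $W$. If $a=a_0+O(W^2)$ and
$d=td'+2qd''+O(W^2)$, with $a_0,d',d''\in\OO(Y)$, then
\begin{equation}\label{eq.coef}
 [\{a,d\}]_t=\{a_0,d'\}+[\{a,t\}]_t\,d'+2[\{a,q\}]_t\,d'' .
\end{equation}
We also have $[\{h,d\}-d]_t=\{f,[d]_t\}$ for every $d\in\OO(M)$. Put
$\gamma=[\{h_1,t\}]_t$ and $\gamma'=2[\{h_1,q\}]_t$. The coefficient
of $t$ in~\eqref{eq.one} is then exactly~\eqref{eq.cocycle}. By
Proposition~\ref{prop.first}, $\gamma,\gamma'\in J$ and
$\tau(\{f_1,g_1\})=0$.

Now take the coefficient of $t$ in~\eqref{eq.two}. By~\eqref{eq.J}
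and~\eqref{eq.coef}, and because $f,g\in J$, the terms
$\{h,e_2\}-e_2$ and $\{h_2,e\}$ contribute elements of $J$. The next
term contributes
\[
 \{f_1,g_1\}+\gamma g_1+\gamma'k_1\equiv\{f_1,g_1\}\pmod J .
\]
Since $Q$ is quadratic, $[P^3(h,e)]_t=P^3(f,g)$. Thus
\[
 \{f_1,g_1\}+\tfrac1{24}P^3(f,g)\in J .
\]
Applying $\tau$ and using Lemma~\ref{lem.tau}, we get $72/24=0$, a
contradiction.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm.main}}
In both parts we may assume that the star product of a hypothetical
quantization is the Moyal product.

For (a), take $\Psi=E_\alpha$. The derivations that quantize $H_0$ and
$E_\alpha$ would contradict Proposition~\ref{prop.second}.

For (b), suppose that $U_\hbar(\fg)$ acts as in
Definition~\ref{def.quant}. By~\eqref{eq.dj}, the elements of $\fh$ act
by commuting derivations. Let $\xi$ be the action of $H_0$. Write the
action of $H_\alpha$ as $\hbar^{-1}\ad_*\hat\eta$, with
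$\hat\eta\equiv\mu_{H_\alpha}$ modulo $\hbar$, and put
$k=\exp_*\hat\eta$. Then $e^{\hbar H_\alpha}$ acts by conjugation with
$k$, and~\eqref{eq.dj} gives
\[
 E_\alpha(a*b)=E_\alpha(a)*b+k*a*k^{-1}*E_\alpha(b).
\]
Hence $\zeta(a)=k^{-1}*E_\alpha(a)$ defines a derivation. Its
classical limit is $\{\Psi\circ\mu,\cdot\}$, with $\Psi$ as in
Proposition~\ref{prop.lu}.

Since $H_0$ and $H_\alpha$ commute, $\varepsilon=\xi(\hat\eta)$ is
central. Its classical limit is $\{\mu_{H_0},\mu_{H_\alpha}\}=0$, so
$\varepsilon\in\hbar\CC[[\hbar]]$. From
$\xi(k^{-1})=-\varepsilon k^{-1}$ and $[H_0,E_\alpha]=E_\alpha$ we get
$[\xi,\zeta]=(1-\varepsilon)\zeta$. This again contradicts
Proposition~\ref{prop.second}. \qed

\section{Applications and generalizations}\label{sec.appl}

\subsection{Other Lie algebras}

\begin{cor}
Every non-solvable complex Lie algebra has a polynomial Hamiltonian
action on a symplectic vector space that does not lift to derivations
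of any star product, even formally at the origin. The same is true of
the two-dimensional non-abelian Lie algebra.
\end{cor}

\begin{proof}
By Levi's theorem, a non-solvable Lie algebra has a split surjection
onto a simple one. Let it act through this quotient. A lift of the
action would restrict, along the splitting, to a lift forbidden by
Theorem~\ref{thm.main}(a). For the second statement, apply
Proposition~\ref{prop.second} to the span of $H_0$ and $E_\alpha$.
\end{proof}

\begin{rem}
The syzygies $A_r$ can be chosen with real coefficients. The formulas
for $\mu$ then define a Hamiltonian action of the split real form of
$\fg$ on a real symplectic vector space. Taking Taylor series at the
origin shows that it has no quantization in the smooth category
either.
\end{rem}

\subsection{Quasi-Poisson manifolds and other cobrackets}
Definition~\ref{def.quant} extends to a quasi-bialgebra $\mathcal H$
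that deforms $U(\fg)$ and has associator $\Phi\equiv1$ modulo
$\hbar^2$. The product is then required to be associative in the
monoidal category of $\mathcal H$-modules, and its classical limit is a
quasi-Poisson structure in the sense of~\cite{aks}.

For $\Omega\in(S^2\fg)^{\fg}$, let $\mathcal H_\Omega$ be
$U(\fg)[[\hbar]]$ with its usual coproduct and the
Knizhnik--Zamolodchikov associator of $\Omega$. This is the setting
of~\cite{ee}, except that we also allow the action to be deformed. For
nondegenerate $\Omega$ the classical objects are those of~\cite{aksm}.

\begin{cor}
Let $\fg\neq0$ be a complex semisimple Lie algebra.
\begin{enumerate}
\item[(a)] For every $\Omega\in(S^2\fg)^{\fg}$ there is a quasi-Poisson
$(\fg,\Omega)$-manifold with no $\mathcal H_\Omega$-quantization.
\item[(b)] Every Lie bialgebra structure on $\fg$ has a Poisson action
with no quantization over the Etingof--Kazhdan algebra.
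\end{enumerate}
In both cases quantization fails on the formal neighborhood of a
point.
\end{cor}

\begin{proof}
Suppose that two quasi-bialgebras as above differ by a twist
$\mathcal F\equiv1$ modulo $\hbar$. Composing the product with
$\mathcal F^{-1}$ is a bijection between their module algebras.
Classically, it keeps the action and adds to the bivector the image of
a fixed element of $\Lambda^2\fg$. This is the bijection between
quasi-Poisson structures described in~\cite{aks}. So the existence of
a non-quantizable example is invariant under twists.

Write $\fg=\bigoplus\fg_i$ with the $\fg_i$ simple, and accordingly
$\Omega=\sum\Omega_i$. By Drinfeld's theorem~\cite{drinfeld},
$\mathcal H_\Omega$ is a twist of $\bigotimes\mathcal H_i$, up to an
isomorphism that is the identity modulo $\hbar$. Here
$\mathcal H_i=U(\fg_i)[[\hbar]]$ if $\Omega_i=0$, and otherwise
$\mathcal H_i=U_\hbar(\fg_i)$ for a suitable invariant scalar product.
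Let $\fg$ act through $\fg_1$, by the corresponding action of
Theorem~\ref{thm.main}. A quantization over $\bigotimes\mathcal H_i$
would restrict to one over the Hopf subalgebra $\mathcal H_1$, which
is impossible. This proves (a).

Every Lie bialgebra structure on $\fg$ is the coboundary of some
$r\in\Lambda^2\fg$, by Whitehead's lemma. The Schouten square of $r$
is invariant, so it is a combination of the Cartan trivectors of the
$\fg_i$. Over $\CC$ this makes the structure quasitriangular, with a
possibly degenerate symmetric part. Its Etingof--Kazhdan quantization
is therefore a twist of some $\mathcal H_\Omega$, by~\cite[\S6]{ek}.
Thus (b) follows from (a).
\end{proof}

\begin{rem}
Our actions are infinitesimal, and we do not claim that their vector
fields are complete. The construction leaves open whether algebraic
Poisson actions of algebraic groups are always locally quantizable. We
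have not tried to minimize the dimension of $M$.
\end{rem}

\end{document}
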